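# A short proof of additive rigidity for abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that finite subsets of the image of a finite-rank subgroup of a simple abelian variety, under a finite map to projective space, have quadratic additive energy. We give a short proof with the same Diophantine input, the uniform Mordell–Lang theorem. We count differences instead of sums. The analysis of exceptional fibres then reduces to the fact that no probability measure on $\mathbb C$ is invariant under a nonzero translation. A second short argument extends the theorem to all abelian varieties, to rational maps that need not be finite, and to any number of summands.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $0$. The energy of a finite set $X\subseteq F^n$ is
$$E(X)=\#\{(x_1,x_2,x_3,x_4)\in X^4: x_1+x_2=x_3+x_4\}.$$

**Theorem 1** (Choi [1, Theorem 1.1]). *Let $A/F$ be a simple abelian variety of dimension $g$. Let $f:A\to\mathbb P^n$ be a morphism that is finite of degree $d$ onto its image, and let $t$ be the degree of $f(A)$. Let $\Gamma\subseteq A(F)$ be a subgroup of finite rank $r$. There is a constant $C=C(g,d,t)$ such that, for every affine chart $\mathbb A^n\subseteq\mathbb P^n$ and every finite $X\subseteq f(\Gamma)\cap\mathbb A^n$,*
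$$E(X)\le C^{1+r}|X|^2,\qquad |X+X|\ge C^{-(1+r)}|X|^2 .$$

### Previous work

Choi applies the uniform Mordell–Lang theorem of Gao, Ge and Kühne [4] to the fibres $f(P)+f(Q)=u$ in $A^2$. He first bounds the number and degrees of their components by the generalized Bézout theorem. He then bounds the number of exceptional $u$, those whose fibre contains a positive-dimensional coset. This second step uses:

- the classification of abelian subvarieties of $A^2$ and an analysis of cosets at infinity;
- the quotient of $A$ by the stabilizer of $f$ and a comparison of polar divisors;
- bounds for the automorphism group and the kernel of a polarization.

To my knowledge this is the only previous proof. The sequel [2] removes the simplicity hypothesis. It reuses both steps, and adds uniform control of the Ueno locus, Rémond's count of abelian subvarieties, and an induction on $g$. Both papers treat only two summands and finite maps.

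In dimension one, the use of Mordell–Lang for such additive questions appears in work of Garcia-Fritz and Pasten [5] and of Caro and Garcia-Fritz [3]. Harrison, Mudgal and Schmidt [7, Theorem 2.1] prove lower bounds for $k$-fold sumsets for correspondences between one-dimensional groups.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. As in [1], the one deep input is [4, Theorem 1.1]. We apply it to a single divisor, so no Bézout theorem is needed. One observation about Haar measure replaces the whole list above. No result of [1] or [2] is used.

The proof gives a stronger, pointwise statement. Under the hypotheses of Theorem 1,
$$\#\{(x,y)\in X^2: x-y=u\}\le C^{1+r}\qquad\text{for every }u\ne0. \tag{1}$$
For $g=1$, such a bound also follows from the results in [6] on common values of two maps with different branch values.

Section 4, which is not needed for Theorem 1, proves the following generalization.

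**Theorem 2.** *Let $A/F$ be any abelian variety of dimension $g$, and let $L$ be an ample line bundle on $A$ with $(L^g)=\delta$. Let $s_0,\dots,s_n\in H^0(A,L)$ with $s_0\neq0$, and put*
$$V=\{s_0\ne0\},\qquad f=(s_1/s_0,\dots,s_n/s_0):V\to\mathbb A^n .$$
*Let $\Gamma\subseteq A(F)$ be a subgroup of finite rank $r$, and let $X\subseteq f(\Gamma\cap V)$ be finite. For all $a_1,\dots,a_m\in F^\times$ and $u\in F^n$,*
$$\#\{(x_1,\dots,x_m)\in X^m: a_1x_1+\dots+a_mx_m=u\}\le K_m^{1+r}|X|^{m/2},$$
*where $K_m$ depends only on $m,g,\delta$. In particular, the $k$-fold sumset of $X$ has at least $K_{2k}^{-(1+r)}|X|^k$ elements.*

## 2. Setup

We use the notation $A,L,\delta,s_i,V,f,\Gamma,X$ of Theorem 2. We assume $g\ge1$ and $X\neq\emptyset$, as otherwise both theorems are trivial.

Theorem 1 fits this notation. Take $L=f^*\mathcal O(1)$, which is ample because $f$ is finite, and has $\delta=dt$ by the projection formula. Take for the $s_i$ the pullbacks of homogeneous coordinates in which the chart is the standard one.

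Fix a set $S\subseteq\Gamma\cap V$ that $f$ maps bijectively onto $X$.

**We may assume $F=\mathbb C$.** Replace $\Gamma$ by the group generated by $S$, which does not increase the rank. All the data are then defined over the algebraic closure of a finitely generated field, and this embeds in $\mathbb C$. Extension of an algebraically closed ground field does not affect ampleness, degrees, linear relations in $X$, or simplicity (for the last, see [8, §20]).

A *coset* means a translate of an abelian subvariety, possibly a point.

**Uniform Mordell–Lang** ([4, Theorem 1.1]). *Let $Y$ be an irreducible closed subvariety of a complex abelian variety $G$, let $M$ be an ample line bundle on $G$, and let $\Lambda\subseteq G(\mathbb C)$ be a subgroup of finite rank. Then $Y\cap\Lambda$ is covered by at most $c(\dim G,\deg_M Y)^{1+\operatorname{rk}\Lambda}$ cosets contained in $Y$.*

We may take $c\ge1$. Put
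$$D=\frac{(mg)!}{(g!)^m}\,\delta^m,\qquad K_m=D\max_{1\le j\le D}c(mg,j)^m .$$

**Lemma 3.** *Let $h=s/s_0$ with $s\in H^0(A,L)$, and let $a_1,\dots,a_m,v\in\mathbb C$. The solutions in $(\Gamma\cap V)^m$ of*
$$a_1h(P_1)+\dots+a_mh(P_m)=v \tag{2}$$
*are covered by at most $K_m^{1+r}$ cosets $T\subseteq A^m$, such that each $T\cap V^m$ is nonempty and consists of solutions of (2).*

*Proof.* Multiplying (2) by $s_0(P_1)\cdots s_0(P_m)$ turns it into $\sigma=0$, where $\sigma$ is a global section of the ample bundle $M=L\boxtimes\dots\boxtimes L$ on $A^m$. If $\sigma$ is identically zero, take $T=A^m$.

Otherwise the divisor of $\sigma$ has $M$-degree $(M^{mg})=D$. So it has at most $D$ components, each of degree at most $D$. Apply uniform Mordell–Lang to each component with the group $\Gamma^m$, which has rank $mr$. Discard the cosets that miss $V^m$. ∎

## 3. Proof of Theorem 1

For $u\in\mathbb C^n$, let $\rho(u)$ be the number of pairs $(x,y)\in X^2$ with $x-y=u$.

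Suppose $u\ne0$. Choose a nonzero coordinate $v$ of $u$, and let $h$ be the corresponding coordinate of $f$. Then $\rho(u)$ is at most the number of solutions in $S^2$ of
$$h(P)-h(Q)=v. \tag{3}$$
Lemma 3 covers these solutions by at most $K_2^{1+r}$ cosets $T\subseteq A^2$. **We claim that each $T$ is a point.** Since $A$ is simple, each of the two projections $T\to A$ is constant or surjective. So there are two cases to exclude.

*Exactly one projection is surjective.* Then $T$ is $A\times\{R\}$ or $\{R\}\times A$, and $R\in V$ because $T$ meets $V^2$. Evaluating (3) at $(R,R)\in T\cap V^2$ gives $v=0$, a contradiction.

*Both projections are surjective.* The coset $T$ is a translate of a compact group. Choose $(P,Q)\in T$ at random according to the translated Haar probability measure. A continuous surjective homomorphism of compact groups carries Haar measure to Haar measure, so $P$ and $Q$ are each Haar distributed on $A(\mathbb C)$. In particular they lie in $V$ almost surely, and $h(P)$ and $h(Q)$ have the same distribution $\mu$ on $\mathbb C$.

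By (3), $h(P)=h(Q)+v$ almost surely, so $\mu$ is invariant under translation by $v$. The strips
$$\{z\in\mathbb C: k\le\operatorname{Re}(z/v)<k+1\},\qquad k\in\mathbb Z,$$
therefore all have the same mass. These masses must sum to $1$, which is impossible.

This proves the claim, so $\rho(u)\le K_2^{1+r}$ for all $u\ne0$. Since $x_1+x_2=x_3+x_4$ is equivalent to $x_1-x_3=x_4-x_2$,
$$E(X)=\sum_u\rho(u)^2\le\rho(0)^2+K_2^{1+r}\sum_{u\neq0}\rho(u)\le\bigl(1+K_2^{1+r}\bigr)|X|^2 .$$
Finally, Cauchy–Schwarz gives $|X|^4\le E(X)\,|X+X|$. So Theorem 1 and (1) hold with $C=2K_2$, which depends only on $g$ and $dt$. ∎

## 4. Proof of Theorem 2

Positive-dimensional cosets can now occur, and we show that each contains few points of $S^m$. Step 1 borrows the finite-difference device familiar from proofs of the Darmois–Skitovich theorem. Step 2 is an entropy count in the style of Shearer's lemma [9].

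Choose a linear form $\ell$ on $\mathbb C^n$ that is injective on $X$, and put $h=\ell\circ f$ and $v=\ell(u)$. Then $h$ is injective on $S$, and the count in Theorem 2 is at most the number of solutions of (2) in $S^m$. It therefore suffices to prove
$$|T\cap S^m|\le|S|^{m/2} \tag{4}$$
for each coset $T$ given by Lemma 3.

Let $T$ be a translate of the abelian subvariety $B\subseteq A^m$. Let $p_i:A^m\to A$ be the $i$-th projection, and put $T_i=p_i(T)$. Define subgroups of $A(\mathbb C)$ by
$$B_i^-=\{b_i: b\in B,\ b_j=0\text{ for all }j<i\},\qquad B_i^+=\{b_i: b\in B,\ b_j=0\text{ for all }j>i\}.$$

**Step 1. A point of $S\cap T_i$ is determined by its classes modulo $B_i^-$ and modulo $B_i^+$.**

Suppose that $R$ and $R+e$ lie in $S\cap T_i$, with $e\in B_i^-\cap B_i^+$. Choose $b,b'\in B$ with $b_i=b'_i=e$, such that $b_j=0$ for $j<i$ and $b'_j=0$ for $j>i$.

Since $T$ meets $V^m$, each $h\circ p_j$ restricts to a rational function on $T$, and (2) is an identity between these functions. Write $\Delta_b\varphi(z)=\varphi(z+b)-\varphi(z)$. The operator $\Delta_b\Delta_{b'}=\Delta_{b'}\Delta_b$ kills constants and kills $h\circ p_j$ for every $j\ne i$. Applying it to (2), and using $a_i\neq0$, gives $\Delta_e^2h=0$ on $T_i$. By induction on $k\ge 1$,
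$$h(P+ke)-h(P)=k\bigl(h(P+e)-h(P)\bigr) \tag{5}$$
as rational functions of $P\in T_i$. Since $R,R+e\in V$, we may evaluate (5) at $P=R$ whenever $R+ke\in V$.

As $A(\mathbb C)$ is compact, there is a sequence of integers $k\to\infty$ along which $ke\to0$. Along it, $R+ke$ eventually lies in $V$, and the left side of (5) at $P=R$ tends to $0$. Hence $h(R+e)=h(R)$. Since $h$ is injective on $S$, we get $e=0$.

**Step 2. Counting.**

We may assume $T\cap S^m\neq\emptyset$. Choose $(P_1,\dots,P_m)$ uniformly at random from this finite set, and write $H$ for Shannon entropy. Let $U_i^\pm$ be the class of $P_i$ modulo $B_i^\pm$.

If two points of $T$ agree in their first $i-1$ coordinates, their $i$-th coordinates differ by an element of $B_i^-$. So $U_i^-$ is a function of $(P_j)_{j<i}$, as well as a function of $P_i$. Therefore
$$H\bigl(P_i\mid (P_j)_{j<i}\bigr)\le H(P_i\mid U_i^-)=H(P_i)-H(U_i^-).$$
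In the same way,
$$H\bigl(P_i\mid (P_j)_{j>i}\bigr)\le H(P_i)-H(U_i^+).$$
By Step 1, $H(P_i)\le H(U_i^-)+H(U_i^+)$. So the two conditional entropies on the left sum to at most $H(P_i)\le\log|S|$. Applying the chain rule once forwards and once backwards gives
$$2\log|T\cap S^m|=\sum_{i=1}^m\Bigl[H\bigl(P_i\mid (P_j)_{j<i}\bigr)+H\bigl(P_i\mid (P_j)_{j>i}\bigr)\Bigr]\le m\log|S| .$$
This proves (4), and with it the first assertion of Theorem 2.

For the second, let $E_k(X)$ be the number of solutions in $X^{2k}$ of
$$x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}.$$
We have shown that $E_k(X)\le K_{2k}^{1+r}|X|^k$. By Cauchy–Schwarz, the $k$-fold sumset has at least $|X|^{2k}/E_k(X)$ elements. ∎

**Remarks.**

1. The exponent $m/2$ is optimal for even $m$, since the diagonal solutions give $E_k(X)\ge|X|^k$.
2. The case $m=4$ of Theorem 2 contains the main theorem of [2].
3. It also gives the product theorem of [1], for maps $f_i:A_i\to\mathbb P^{n_i}$. Take $L=\boxtimes_i f_i^*\mathcal O(1)$, and let $s_0$ be the product of the sections defining the charts. The resulting constant depends only on the dimensions and degrees of the factors, though it does not have the product form stated there.
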